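\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}

\newcommand{\reald}{\mathbb R^d}
\newcommand{\nat}{\mathbb N}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\W}{\mathcal W}
\newcommand{\Sp}{\mathcal S^+(U)}
\newcommand{\Px}{\mathcal P(X)}
\DeclareMathOperator{\kap}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Small unavoidable sets\\ by a greedy choice of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U$ be a Greenian domain in $\reald$, $d\ge 2$. W.~Hansen and I.~Netuka
determined all measure functions $\phi$ for which $U$ contains a relatively
closed set which has Hausdorff $\phi$-measure zero, does not disconnect $U$,
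and is hit almost surely by Brownian motion in $U$. In particular, such a set
may have dimension $d-2$. A short proof of their theorem is given. It rests on
one observation: a small ball, added to a compact set at a point where the
equilibrium potential is at most $1-\ve$, raises the capacity by a definite
amount. No champagne subdomain, criterion for unavoidability, or estimate for
potentials on a Cantor set is needed.

A separate section treats balayage spaces. There a random choice of balls
replaces the greedy one and leads to small unavoidable sets as well as to
champagne subsets.
\end{abstract}

\section{Introduction}

The purpose of this paper is a simple construction of very small sets which
carry harmonic measure.

Let us fix a connected open set $U\ne\emptyset$ in $\reald$, $d\ge2$, with
nonpolar complement if $d=2$. For an open set $V$ and $x\in V$, let $\mu_x^V$ be
harmonic measure. A relatively closed set $A$ in $U$ is \emph{unavoidable} if
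$\mu_x^{U\setminus A}(A)=1$ for all $x\in U\setminus A$. This means that
Brownian motion almost surely reaches $A$ before it leaves $U$. For $0<r<1$ we put
$$
 \kap(r):=\begin{cases} r^{d-2}, & d\ge 3,\\ 1/\log(1/r), & d=2.\end{cases}
$$
A \emph{measure function} is an increasing function
$\phi\colon(0,\infty)\to(0,\infty]$ with $\phi(0+)=0$. The Hausdorff measure
$m_\phi(E)$ is the limit, as $s\to0$, of the infimum of $\sum\phi(r_j)$ over all
countable covers of $E$ by balls $B(x_j,r_j)$ with $r_j<s$. Only the values of
$\phi$ near $0$ matter. For $d=2$, the \emph{logarithmic Hausdorff dimension}
of $E$ is $\inf\{\gamma>0\colon m_{\kap^\gamma}(E)<\infty\}$.

The following is due to W.~Hansen and I.~Netuka
\cite[Theorems 3.2 and 1.3]{HN}.

\begin{theorem}\label{main}
For a measure function $\phi$, the next two properties are equivalent.
\begin{itemize}
\item[\rm(i)] $\liminf_{t\to0}\phi(t)/\kap(t)=0$.
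\item[\rm(ii)] Some relatively closed, unavoidable set $A$ in $U$ satisfies
$m_\phi(A)=0$ and has a connected complement $U\setminus A$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{dimension}
The domain $U$ contains a relatively closed, unavoidable set $A$ of Hausdorff
dimension $d-2$ such that $U\setminus A$ is connected. For $d=2$, its
logarithmic Hausdorff dimension can be taken to be $1$.
\end{corollary}

The proof of (i)\,$\Rightarrow$\,(ii) in \cite{HN} has three parts. A zero-one
law gives a criterion for unavoidability. With its help an unavoidable union of
disjoint balls is built (a champagne subdomain; cf.\ \cite{HN-champagne}).
Each ball is then replaced by a scaled copy of a nonpolar Cantor set of
$\phi$-measure zero. Most of the work lies in the construction of this Cantor
set (see \cite[Section 8.2]{HN} or \cite[Theorem 5.4.1]{AH}).

We shall replace all three parts by the following statement
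(Proposition~\ref{greedy}): \emph{For a compact $K$ in $U$, $\ve>0$, and every
small $r$, there are $O(1/\kap(r))$ balls of radius $r$, centered in $K$, whose
union is hit with probability at least $1-\ve$ from every point of $K$.} To find
them, we keep adding a ball wherever the hitting probability is still too small.
Each step raises the capacity by at least $\ve^2\kap(r)/2$, so there cannot be
many steps. The balls may overlap, and we never need to know where they are.
Since $\ve$ is arbitrary, the statement can be iterated, and the theorem follows.

Let us mention related work. Passing repeatedly to many small pieces, with a
summable loss, is an old device. It goes back to H.\,D.~Ursell \cite{Ursell}
and was developed for energies of measures on an interval by V.~Kleptsyn and
F.~Quintino \cite{KQ}; see \cite{Quintino} for random centers. The critical
number $1/\kap(r)$ of balls is familiar from the crushed ice problem \cite{RT}.
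Closest to Proposition~\ref{greedy} are \cite[Theorem 5.3]{HN}, proved by cutting
an equilibrium measure into pieces, and \cite[Theorem 1.1]{AS}, where
A.~Asselah and B.~Schapira extract few balls from a union of balls in
$\mathbb Z^d$ by a random choice. Both statements allow the loss of a fixed
factor. Greedy selection is well known from Leja points (see \cite{LS}). What
we believe to be new is the count by capacity increments and its use for
Theorem~\ref{main}.

Sections \ref{balls} and \ref{small} contain the entire proof of
Theorem~\ref{main} and Corollary~\ref{dimension}. It uses only textbook facts.
Sections \ref{balayage} and \ref{riesz} are not needed for it. They show that
the same plan gives the main existence results of \cite{HN} for balayage spaces,
Riesz potentials, and censored stable processes.

\section{Unavoidable sets and unions of few balls}\label{balls}

Let $\Sp$ be the cone of superharmonic functions $v\ge0$ on $U$, and let
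$$
 R_1^E:=\inf\{v\in\Sp\colon v\ge1\text{ on }E\},\qquad E\subset U .
$$
We recall three classical facts (see \cite[Chapters 4--6]{AG} and, for the
second one, \cite[Chapter 1.XIII]{Doob}).

1. The Green function $G$ of $U$ is symmetric and superharmonic in each
variable. With the usual normalization it differs from $|x-y|^{2-d}$ (from
$\log(1/|x-y|)$ if $d=2$) by a locally bounded function on $U\times U$. So,
given a compact $K$ in $U$, for every sufficiently small $r_0>0$ the set
$L:=\{x\colon\dist(x,K)\le r_0\}$ lies in $U$ and
\begin{equation}\label{green}
 \tfrac12\le G(x,y)\kap(|x-y|)\le2\qquad(x,y\in L,\ 0<|x-y|\le r_0).
\end{equation}

2. \emph{Gauss' principle.} For a finite measure $\nu$ of mass $\|\nu\|$, let
$G\nu:=\int G(\cdot,y)\,d\nu(y)$. The capacity of a compact $E$ in $U$ is finite
and equals
\begin{equation}\label{gauss}
 C(E)=\max\Bigl\{2\|\nu\|-\int G\nu\,d\nu\colon\ \nu\ge0,\ \supp\nu\subset E\Bigr\}.
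\end{equation}
The maximum is attained by the equilibrium measure $\lambda_E$, whose potential
is the lower regularization of $R_1^E$. In particular, $G\lambda_E\le R_1^E$.

3. If $A$ is relatively closed in $U$, then $\mu_x^{U\setminus A}(A)=R_1^A(x)$
for $x\in U\setminus A$. Hence $A$ is unavoidable if and only if $R_1^A=1$.

\begin{proposition}\label{greedy}
Let $K$ be a compact in $U$ and $0<\ve<1$. There exist $M,r_0>0$ such that, for
every $0<r<r_0$, some finite set $Z\subset K$ with $\#Z\le M/\kap(r)$ satisfies
$$
 R_1^E\ge1-\ve\ \text{ on }K,\qquad\text{where }
 E:=\bigcup\nolimits_{z\in Z}\ov B(z,r)\subset U .
$$
\end{proposition}

\begin{proof}
Take $r_0$ and $L$ as in (\ref{green}), and let $0<r<r_0$. Suppose that
$E\subset L$ is compact and that $G\lambda_E(z)\le1-\ve$ for some $z\in K$. Let
$\sigma$ be normalized surface measure on $\partial B(z,r)$. By the mean value
inequality,
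$$
 \int G\lambda_E\,d\sigma\le 1-\ve
 \qquad\text{and}\qquad
 G\sigma(x)\le G(x,z)\le\frac2{\kap(r)}\quad\text{for }x\in\partial B(z,r).
$$
Testing (\ref{gauss}) with $\nu:=\lambda_E+t\sigma$, where $t:=\ve\kap(r)/2$,
we obtain
\begin{align*}
 C(E\cup\ov B(z,r))
 &\ge C(E)+2t\Bigl(1-\int G\lambda_E\,d\sigma\Bigr)-t^2\int G\sigma\,d\sigma\\
 &\ge C(E)+\tfrac12\,\ve^2\kap(r).
\end{align*}
Now start with $E=\emptyset$ and add such balls as long as possible. Since
$C(E)\le C(L)$ throughout, the procedure stops after at most $M/\kap(r)$ steps,
where $M:=2C(L)/\ve^2$. At that moment $R_1^E\ge G\lambda_E>1-\ve$ on $K$.
\end{proof}

\section{Harmonic measures carried by small sets}\label{small}

We first iterate Proposition~\ref{greedy}.

\begin{lemma}\label{nest}
Let $\phi$ be a measure function with $\liminf_{t\to0}\phi(t)/\kap(t)=0$. Let
$K\subset V\subset U$, $K$ compact, $V$ open, and $0<\ve<1$. Then $V$ contains a
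compact $F$ such that $m_\phi(F)=0$ and $R_1^F\ge1-\ve$ on $K$.
\end{lemma}

\begin{proof}
Since $\kap(2r)/\kap(r)$ is bounded near $0$, we have
$\liminf_{r\to0}\phi(2r)/\kap(r)=0$. Let $K_0:=K$, $V_0:=V$, and suppose that a
compact $K_{n-1}$ in an open set $V_{n-1}$ has been defined. We apply
Proposition~\ref{greedy} to $K_{n-1}$ and $2^{-n}\ve$. As $M$ does not depend
on $r$, we may choose $r_n<1/n$ and a finite set $Z_n$ such that
$\#Z_n\cdot\phi(2r_n)<1/n$ and the sets
$$
 K_n:=\bigcup\nolimits_{z\in Z_n}\ov B(z,r_n),\qquad
 V_n:=\bigcup\nolimits_{z\in Z_n}B(z,2r_n)
$$
satisfy $\ov V_n\subset V_{n-1}$ and
\begin{equation}\label{step}
 R_1^{K_n}\ge1-2^{-n}\ve\quad\text{on }K_{n-1}.
\end{equation}
The compact $F:=\bigcap_{n\ge1}\ov V_n$ lies in every $V_n$. Hence $m_\phi(F)=0$.

Let $v\in\Sp$, $v\ge1$ on $F$, and $0<\theta<1$. The open set $\{v>\theta\}$
contains $F$, hence some $\ov V_n$. So $v\ge\theta$ on $K_n$. Using
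(\ref{step}) for $n,n-1,\dots,1$, we get
$$
 v\ge\theta\prod\nolimits_{j=1}^n(1-2^{-j}\ve)\ge\theta(1-\ve)\quad\text{on }K.
$$
It remains to let $\theta$ tend to $1$.
\end{proof}

For the converse implication we need a classical covering argument.

\begin{lemma}\label{null}
If $A$ is relatively closed in $U$ and $m_{\kap}(A)=0$, then $A$ is not
unavoidable.
\end{lemma}

\begin{proof}
The set $A$ has Lebesgue measure zero, so there is a point $x\in U\setminus A$.
Let $K$ be a compact in $A$, and take $r_0$ and $L$ as in (\ref{green}) with
$x\notin L$. Given $\eta>0$, cover $K$ by finitely many balls $B(y_j,s_j)$
meeting $K$ such that $s_j<r_0$ and $\sum\kap(s_j)<\eta$. By (\ref{green}),
$v:=2\sum\kap(s_j)G(\cdot,y_j)\ge1$ on $K$, whereas
$v(x)\le2\eta\max_{y\in L}G(x,y)$. Thus $R_1^K(x)=0$. Since $A$ is a countable
union of compact sets, $R_1^A(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
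1. If (i) fails, then $m_\phi(A)=0$ implies $m_{\kap}(A)=0$. So (ii) fails, by
Lemma~\ref{null}.

2. Suppose that (i) holds. Adding $t^{d-1}$ to $\phi$ preserves (i), so we may
assume that $\phi(t)\ge t^{d-1}$. Let $U_0:=\emptyset$, and let $U_1,U_2,\dots$
be relatively compact open sets in $U$ with $\ov U_n\subset U_{n+1}$ and union
$U$. By Lemma~\ref{nest}, there are compact sets
$F_n\subset U\setminus\ov U_{n-1}$ such that
$$
 m_\phi(F_n)=0\qquad\text{and}\qquad R_1^{F_n}\ge1-2^{-n}\ \text{ on }\partial U_n .
$$
Their union $A$ is locally finite, hence relatively closed, and $m_\phi(A)=0$.
If $v\in\Sp$ and $v\ge1$ on $A$, then $v\ge1-2^{-n}$ on $\partial U_n$, and
therefore on $U_n$, by the minimum principle. Letting $n\to\infty$ we see that
$v\ge1$. So $A$ is unavoidable.

Finally, $U\setminus A$ is connected, because $A$ has $(d-1)$-dimensional measure
zero. Indeed, let $B$ be an open ball in $U$ and $x,y\in B\setminus A$. Radial
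projection from $x$ is Lipschitz on $A\cap B$, so it maps $A\cap B$ onto a null
set in the unit sphere. The same is true for $y$. Hence, for almost every
$w\in B$, both segments $[x,w]$ and $[w,y]$ miss $A$. Thus $B\setminus A$ is
connected and dense in $B$, and the claim follows using chains of balls.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dimension}]
Let $A$ be given by Theorem~\ref{main} for a measure function which equals
$\kap/\log(1/\kap)$ near $0$. Then $m_{\kap^\gamma}(A)=0$ for all $\gamma>1$. By
Lemma~\ref{null}, $m_{\kap}(A)>0$, and hence $m_{\kap^\gamma}(A)=\infty$ for all
$0<\gamma<1$. This gives dimension $d-2$ if $d\ge3$. If $d=2$, it gives
logarithmic dimension $1$, and hence Hausdorff dimension $0$.
\end{proof}

\section{Small unavoidable sets in balayage spaces}\label{balayage}

Let $(X,\W)$ be a balayage space on which $1$ is harmonic (see \cite{BH}), and
let $\Px$ be its cone of continuous real potentials. We write
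$R_f:=\inf\{v\in\W\colon v\ge f\}$ and $R_1^A:=R_{1_A}$, and call $A$
\emph{unavoidable} if $R_1^A=1$. Balls and Hausdorff measures refer to a metric
$\rho$ for the topology of $X$.

We suppose that $G\colon X\times X\to(0,\infty]$ is continuous and infinite
precisely on the diagonal, and that $\kap\colon(0,\infty)\to(0,\infty)$ is
increasing with $\kap(0+)=0$ and $\kap(2r)\le c_D\kap(r)$ for all $r$. In
addition, we assume the following.
\begin{itemize}
\item[(a)] Each $G(\cdot,y)$ is a potential which is harmonic off $y$, and each
$p\in\Px$ has the form $G\mu$.
\item[(b)] For every compact $L$ there is $c\ge1$ such that, for distinct
$x,y\in L$ and all small $r$ (uniformly in $x$),
$$
 c^{-1}\le G(x,y)\kap(\rho(x,y))\le c,\qquad
 R_1^{B(x,r)\setminus\ov B(x,r/2)}(x)\ge c^{-1}.
$$
\end{itemize}
This covers the setting of \cite[Section 5]{HN}, once the function $\kap$ used
there is continued as a constant. (Points are polar there, hence not finely
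isolated, so fine continuity of $G(\cdot,y)$ gives $G(y,y)=\infty$.)

We use the following standard facts (see \cite[II.5.2, III.5.6, III.6.6]{BH}).
\begin{itemize}
\item If $f\ge0$ is continuous with compact support, then $R_f\in\Px$ and $R_f$
is harmonic off $\supp f$. By (a), $R_f=G\mu$ for a finite measure $\mu$ on
$\supp f$. (The part of $\mu$ on a compact disjoint from $\supp f$ has a
potential which is harmonic on $X$, hence zero.) If such functions $f_n$
increase to $1_O$, $O$ open, then $R_{f_n}\uparrow R_1^O$.
\item \emph{Minimum principle.} Let $v\in\W$. If $p\in\Px$ is harmonic off a
compact set on which $v\ge p$, then $v\ge p$ on $X$. If $v\ge1$ off a compact
set, then $v\ge1$ on $X$.
\end{itemize}

Since $G$ need not be symmetric, Gauss' principle is not available. We choose
the centers at random instead. The measures $\mu$ and $\sigma_z$ below are
taken from the proof of \cite[Theorem 5.3]{HN}.

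\begin{proposition}\label{random}
Let $K$ be a compact in an open set $V$ and $0<\ve<1$. There exists $M>0$ such
that, for every sufficiently small $r$, some finite set $Z$ with
$\#Z\le M/\kap(r)$ has the following properties. The balls $\ov B(z,2r)$,
$z\in Z$, are pairwise disjoint compact subsets of $V$, and the union $E$ of the
balls $\ov B(z,r)$ satisfies $R_1^E\ge1-\ve$ on $K$.
\end{proposition}

\begin{proof}
We may assume that $K\ne\emptyset$, and it suffices to obtain $1-5\ve$ in place
of $1-\ve$. Choose a continuous $f$ with $1_K\le f\le1$ and compact support
$S\subset V$. Then $R_f=G\mu\le1$, where $G\mu=1$ on $K$ and $\mu$ is a measure
on $S$ of mass $m\in(0,\infty)$. Let $L\subset V$ be a compact neighborhood of
$S$, let $c$ be as in (b), and let $r$ be so small that $\ov B(z,2r)\subset L$
for all $z\in S$.

1. \emph{Measures on balls.} Let $z\in S$. By (b), there is a continuous
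$0\le f_z\le1$ with compact support in $B(z,r)\setminus\ov B(z,r/2)$ such that
$R_{f_z}(z)\ge1/(2c)$. Writing $R_{f_z}=G\tau$, we have
$1/(2c)\le c\|\tau\|/\kap(r/2)$. So the probability measure
$\sigma_z:=\tau/\|\tau\|$ satisfies
$$
 G\sigma_z\le b/\kap(r),\qquad b:=2c^2c_D .
$$
Let $N:=\lceil mb/(\ve\kap(r))\rceil$. Then $N\kap(r)$ stays bounded and
$N\to\infty$, as $r\to0$.

2. \emph{Most centers are good.} For $z,z'\in S$, let $G_r(z,z')$ be the
supremum of $G$ on $B(z,r)\times B(z',r)$ if $\rho(z,z')>4r$, and $0$ otherwise.
By (b), $G_r\le c^2c_DG$. Moreover, $G_r\to G$ off the diagonal. Since $G$ is
$\mu\otimes\mu$-integrable, the diagonal is a null set and $G_r\to G$ in
$L^1(\mu\otimes\mu)$.

Let $z_1,z_2,\dots$ be independent random points with law $\mu/m$. Call
$i\le N$ \emph{good} if, with $j$ running through $\{1,\dots,N\}\setminus\{i\}$,
\begin{equation}\label{good}
 \min\nolimits_j\rho(z_i,z_j)>4r\qquad\text{and}\qquad
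 \frac mN\sum\nolimits_jG_r(z_i,z_j)\le1+\ve .
\end{equation}
For $i=1$, the first condition fails with probability at most
$$
 Nm^{-2}c\kap(4r)\int_{\{\rho\le4r\}}G\,d(\mu\otimes\mu),
$$
which tends to $0$ as $r\to0$. By the law of large numbers, given $z_1$, the
averages $(m/N)\sum_jG(z_1,z_j)$ converge almost surely to $G\mu(z_1)\le1$.
Replacing $G$ by $G_r$ changes them by a term tending to $0$ in $L^1$. So the
probability that $1$ is good tends to $1$. As the points are exchangeable, the
expected proportion of bad indices tends to $0$.

3. \emph{Conclusion.} By Dini's theorem, there is $T>0$ such that the continuous
kernel $H:=\min\{G,T\}$ satisfies $H\mu>1-\ve$ on $K$. By the law of large
numbers and equicontinuity, $(m/N)\sum_{i\le N}H(\cdot,z_i)\to H\mu$ uniformly
on $K$, almost surely. Hence, for small $r$, there is an outcome for which this
average exceeds $1-\ve$ on $K$ and at most $\ve N/(mT)$ indices are bad. Let $Z$
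consist of the points with good index, and let
$\nu:=(m/N)\sum_{z\in Z}\sigma_z$.

Omitting the bad points lowers the average by at most $\ve$. For small $r$, so
does the passage from point masses to the $\sigma_z$, since $H$ is uniformly
continuous on $K\times L$. Thus $G\nu\ge H\nu\ge1-3\ve$ on $K$. On each ball
$B(z,r)$, $z\in Z$, step 1 and (\ref{good}) give $G\nu\le\ve+(1+\ve)$. The
potential $G\nu\in\Px$ is harmonic off a compact subset of the union of these
balls. By the minimum principle, $R_1^E\ge G\nu/(1+2\ve)\ge1-5\ve$ on $K$.
\end{proof}

\begin{theorem}\label{general}
\begin{itemize}
\item[\rm(1)] If $\phi$ is a measure function with
$\liminf_{t\to0}\phi(t)/\kap(t)=0$, then $X$ contains a closed unavoidable set
$A$ with $m_\phi(A)=0$.
\item[\rm(2)] Let $h\colon(0,1)\to(0,\infty)$ with $\liminf_{t\to0}h(t)=0$, let
$\delta>0$, and let $\psi>0$ be continuous on $X$. Then there is an unavoidable,
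locally finite union $A$ of pairwise disjoint balls $\ov B(z,r_z)$, $z\in Z$,
such that $0<r_z<\psi(z)$ and $\sum_{z\in Z}\kap(r_z)h(r_z)<\delta$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma~\ref{nest} holds on $X$ with the same proof, using
Proposition~\ref{random} instead of Proposition~\ref{greedy}. Let $(U_n)$ be an
exhaustion of $X$ by relatively compact open sets. We define relatively compact
open sets $O_n$ and compact sets $F_n\subset O_n$ recursively.

Let $Q_n:=\ov U_n\cup\ov O_1\cup\dots\cup\ov O_{n-1}$. By the minimum principle,
$R_1^{X\setminus Q_n}=1$. Approximating $1_{X\setminus Q_n}$ from below and using
Dini's theorem, we find a compact $S_n$ disjoint from $Q_n$ with
$R_1^{S_n}\ge1-2^{-n}$ on $Q_n$. Let $O_n$ be a relatively compact open
neighborhood of $S_n$ disjoint from $Q_n$. We choose $F_n\subset O_n$ with
$R_1^{F_n}\ge1-2^{-n}$ on $S_n$ as follows.

For (1), we take the set with $m_\phi(F_n)=0$ given by Lemma~\ref{nest}. For
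(2), we take the set $E$ of Proposition~\ref{random}, with a radius
$r<\min\{1,\inf\psi(O_n)\}$ such that $Mh(r)<2^{-n}\delta$.

The sets $O_n$ are pairwise disjoint and form a locally finite family. So
$A:=\bigcup_nF_n$ is closed and as small as required. Since
$R_1^A\ge(1-2^{-n})^2$ on $U_n$ for every $n$, it is unavoidable.
\end{proof}

Part (2) contains \cite[Theorem 5.5]{HN}, where $\lim_{t\to0}h(t)=0$ is assumed.
Part (1) is obtained in \cite{HN} for the classical case and for the two
examples of the next section.

\section{Application to Riesz potentials and censored stable processes}\label{riesz}

Let $d\ge2$. We consider either Riesz potentials of order $\alpha\in(0,2)$ on
$X=\reald$, or the censored $\alpha$-stable process, $\alpha\in(1,2)$, on a
bounded $C^{1,1}$ open set $X$. For the fact that these examples satisfy the
assumptions of Section~\ref{balayage}, with $\kap(r)=r^{d-\alpha}$ and Euclidean
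distance, we refer to \cite[Examples 5.2 and Section 7]{HN}. We then recover the
sets of $\phi$-measure zero constructed in \cite[Theorems 4.1 and 7.1]{HN}.

\begin{corollary}
If $\phi$ is a measure function with $\liminf_{t\to0}\phi(t)t^{\alpha-d}=0$,
then there is a relatively closed, unavoidable set $A$ in $X$ with
$m_\phi(A)=0$ which disconnects no component of $X$.
\end{corollary}

\begin{proof}
Take $A=\bigcup_nF_n$ from Theorem~\ref{general},(1), and let $D$ be a component
of $X$. For $k\in\nat$, let $A_k$ be the union, over all $n$, of the sets
$\ov V_k$ occurring in the construction of $F_n$. This is a locally finite union
of pairwise disjoint closed balls, so $D\setminus A_k$ is connected. These sets
increase to $D\setminus A$, which is therefore connected.
\end{proof}

\end{document}
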